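\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarkth}[theorem]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\nh}{{\mathrm{nh}}}
\newcommand{\vOm}{\boldsymbol{\Omega}}
\newcommand{\vla}{\boldsymbol{\lambda}}
\newcommand{\vga}{\boldsymbol{\gamma}}
\newcommand{\vnu}{\boldsymbol{\nu}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\ez}{\mathbf{e}_3}

\title{Hamiltonization of solids of revolution\\ through a reflection and one commutator}
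\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Balseiro's theorem on a solid of
revolution rolling on a plane: after an explicit gauge transformation, the
nonholonomic bracket reduces to a Poisson bracket, whose Casimirs include two
horizontal gauge momenta. The Jacobi identity follows from a reflection
symmetry and the commutator of two vector fields, with no use of curvature,
equations of motion or first integrals. The gauge momenta are then obtained as
a consequence. The proof covers the singular points of the reduced space.
\end{abstract}

\tableofcontents

\section{Introduction}

The motion of a mechanical system with nonintegrable velocity constraints is
governed by a bracket that violates the Jacobi identity. To {\em hamiltonize}
the system is to find a Poisson bracket that governs its reduction by a group
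of symmetries. This paper concerns a classical case, that of a heavy, strongly
convex solid of revolution rolling without sliding on a horizontal plane.

\medskip
\noindent{\bf Solids of revolution and hamiltonization}

This system has the symmetry group $G=E(2)\times S^1$, which does not act
freely. Chaplygin \cite{Chaplygin} showed that it has two first integrals
linear in the velocities; they are not elementary in general (see also
\cite{CDS}). Borisov and Mamaev \cite{BM} found a Poisson bracket for the
reduced equations after a change of time, and Ramos \cite{Ramos} observed that
brackets of this kind have rank two, so that the change of time is superfluous.

Balseiro \cite{Bal} derived the reduced Poisson bracket from the nonholonomic
bracket on the unreduced phase space $\M$. She used the gauge transformation
\cite{BGN,GN,SW} by the 2-form
\begin{equation}\label{Eq:B}
B=m\varrho\,\langle\vga,s\rangle\,\langle\vOm,d\vla\rangle
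\end{equation}
(the notation is explained in Section~\ref{Ss:Prelim}). Her theorem states that
the transformed bracket still describes the dynamics, that it induces a Poisson
bracket on the singular space $\M/G$, and that the two linear integrals have
hamiltonian vector fields tangent to the $G$-orbits, so that they descend to
Casimirs.

There are two proofs in \cite{Bal}, and both start by computing the curvature
of the constraints. The first inserts it in the Jacobiator formula of
\cite{Jac} and evaluates the resulting 3-form on five vector fields. The second
inserts it in a momentum equation, obtains the two integrals, and checks that
they are Casimirs. In the independent work of Garc\'ia-Naranjo and Montaldi
\cite{GNM}, the Jacobi identity comes from a dimension count, since two
Casimirs on a four-dimensional space leave only two-dimensional leaves. This is
the quickest conclusion we know of, but it needs the integrals as input, a
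general theorem producing from them a 3-form that turns them into Casimirs, and
the extension of that form to the points with nontrivial isotropy. An intrinsic
version of the construction is given in \cite{BY}, and \cite{BS} combines it
with an existence theorem for the integrals on the set where the action is
free.

\medskip
\noindent{\bf Results: the Jacobi identity first, conserved quantities second}

We prove Balseiro's theorem in full (Thms.~\ref{T:Poisson} and
\ref{T:Casimirs}) without computing the bracket. Let $x$ be the cosine of the
inclination of the axis, and let $j_1$, $j_2$, $p$ be the components of the
angular momentum about the contact point along the axis, the vertical, and
their cross product. These are coordinates on a dense open subset of $\M/G$.
The proof rests on two observations.
\begin{enumerate}
\item[$(a)$] The functions $x,j_1,j_2$ commute. This takes one commutator of
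vector fields, which also dictates the coefficient in \eqref{Eq:B}.
\item[$(b)$] Their brackets with $p$ do not involve $p$. For $j_1$ and $j_2$,
the reason is that a mirror reverses them and preserves $p$.
\end{enumerate}
It follows that every term in the Jacobi identity for these coordinates is
zero. The same two facts then yield Chaplygin's integrals, directly as
Casimirs. At no point do we differentiate the functions describing the shape of
the body, or solve for the angular velocity in terms of the momentum.

Several ingredients are borrowed. The form \eqref{Eq:B} is that of \cite{Bal},
where it is also remarked that the gauge transformation puts the integrals in
involution. Lemma~\ref{L:Bracket} is the usual moving-frame description of the
bracket \cite{SM,GNM}, and commutators of constrained vector fields are used in
\cite{GNM} to build the gauge term. That a bracket on $\R^4$ with properties
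$(a)$ and $(b)$ is Poisson is essentially \cite[Thm.~1]{Ramos}. Our
contribution is the way $(a)$ and $(b)$ are obtained, which removes the
integrals from the proof of the Jacobi identity. Beyond calculus on manifolds
and linear differential equations, we quote only Whitney's theorem
\cite{Whitney} that a smooth even function of $t$ is a smooth function of
$t^2$.

\section{Nonholonomic mechanics: brackets and symmetries}

\subsection{Preliminaries: gauge transformations}\label{Ss:Gauge}

Let $Q$ be a manifold with a mechanical lagrangian, of kinetic energy metric
$\kappa$, and a constraint distribution $D$. The phase space is the vector
bundle $\tau:\M=\kappa^\flat(D)\to Q$, a subbundle of $T^*Q$. It carries the
energy $\Ham$, the restriction $\Theta$ of the Liouville form, and the
distribution $\C=(T\tau)^{-1}(D)$.

Let $B$ be a {\em semi-basic} 2-form on $\M$, that is, one that vanishes when an
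argument is tangent to a fiber of $\tau$. Put $\omega=-d\Theta+B$. If $V$ is
tangent to the fiber $\M_q$ and corresponds to $\beta\in\M_q$, then
\begin{equation}\label{Eq:Pairing}
\omega(Z,V)=\beta(T\tau(Z))\qquad\mbox{for all } Z .
\end{equation}
The pairing of $\M_q$ with $D_q$ is nondegenerate. Hence a vector in the kernel
of $\omega|_\C$ is tangent to the fiber by \eqref{Eq:Pairing}, and is then zero
by \eqref{Eq:Pairing} again. Each $F\in C^\infty(\M)$ therefore has a
hamiltonian vector field $Z_F\in\Gamma(\C)$, and we obtain a bracket:
$$
{\bf i}_{Z_F}\omega|_\C=dF|_\C,\qquad
\{F,K\}_B=\omega(Z_F,Z_K)=Z_K(F).
$$
In the notation of \cite{Bal}, $Z_F=-\pi_B^\sharp(dF)$. By \eqref{Eq:Pairing},
$T\tau(Z_F)\in D_q\simeq\M_q^*$ is the derivative of $F$ along the fiber.

For $B=0$ this is the {\em nonholonomic bracket}, and $Z_\Ham$ is the vector
field $X_\nh$ of the dynamics \cite{BS93,SM}. At the point $\kappa^\flat(v)$ it
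projects to $v$. If ${\bf i}_{X_\nh}B=0$, then $X_\nh=\{\cdot,\Ham\}_B$ as
well, and $B$ is called a {\em dynamical gauge transformation} \cite{BGN}.

For any vector field $X$ on $Q$, define $P_X\in C^\infty(\M)$ by
$P_X(\alpha)=\alpha(X)$. We write $B(X,Y)$ for the value of $B$ on arbitrary
lifts of $X$ and $Y$.

\begin{lemma}\label{L:Bracket}
Let $X,Y\in\Gamma(D)$ and $f\in C^\infty(Q)$. Then $Z_f$ projects to $0$,
$Z_{P_X}$ projects to $X$, and
$$
\{f,P_X\}_B=X(f),\qquad \{P_X,P_Y\}_B=-P_{[X,Y]}-B(X,Y).
$$
\end{lemma}

\begin{proof}
The fiber derivatives of $f$ and $P_X$ are $0$ and $X$, which proves all but
the last formula. Put $Z=Z_{P_X}$ and $Z'=Z_{P_Y}$. The values of $\Theta$ on
$Z$, $Z'$, $[Z,Z']$ are $P_X$, $P_Y$, $P_{[X,Y]}$. Hence
\begin{align*}
\{P_X,P_Y\}_B=\omega(Z,Z')&=-Z(P_Y)+Z'(P_X)+P_{[X,Y]}+B(X,Y)\\
&=2\{P_X,P_Y\}_B+P_{[X,Y]}+B(X,Y).\qedhere
\end{align*}
\end{proof}

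\subsection{Symmetries and conserved quantities}

A diffeomorphism of $Q$ preserving $D$ and the lagrangian lifts to $\M$, where
it preserves $\Theta$, $\C$ and $\Ham$. If it also preserves $B$, it preserves
$\{\cdot,\cdot\}_B$. When a Lie group $G$ acts properly by such maps, the
{\em reduced bracket} $\{\cdot,\cdot\}^B_\red$ is the restriction of
$\{\cdot,\cdot\}_B$ to $C^\infty(\M/G):=C^\infty(\M)^G$.

A smooth map $\chi$ from $Q$ to the Lie algebra $\g$ of $G$ defines vector
fields $\chi_Q$ on $Q$ and $\chi_\M$ on $\M$: over $q$, take the infinitesimal
generators of $\chi(q)$. They annihilate invariant functions, and $\chi_\M$
projects to $\chi_Q$. If $\chi_Q\in\Gamma(D)$ and $J=P_{\chi_Q}$ satisfies
$X_\nh(J)=0$, then $J$ is a {\em horizontal gauge momentum} with
{\em horizontal gauge symmetry} $\chi$ \cite{FGS}.

\section{Body of revolution}

\subsection{Preliminaries}\label{Ss:Prelim}

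The body has mass $m$ and positive definite inertia tensor
$\mathbb{I}=\mathrm{diag}(\mathbb{I}_1,\mathbb{I}_1,\mathbb{I}_3)$. Its surface
is smooth, strongly convex, and invariant under rotations about the axis $\ez$
through the center of mass. Let $g\in SO(3)$ be its attitude, $\va\in\R^3$ the
position of its center of mass, and $\vga=g^T\ez$ the vertical as seen from the
body. The vector from the center of mass to the contact point is $s=s(\vga)$,
where the smooth map $s:S^2\to\R^3$ is the inverse of the inward Gauss map.
Thus $Q=\{(g,\va):a_3=-\langle\vga,s\rangle\}$.

Write $\hat u v=u\times v$, and define the $\R^3$-valued 1-form $\vla$ by
$\hat\vla=g^{-1}dg$, so that $d\vla(X,Y)=-\vla(X)\times\vla(Y)$. In terms of the
angular velocity $\vOm=\vla(\dot g)$, the lagrangian and the constraint are
$$
L=\tfrac12\langle\mathbb{I}\vOm,\vOm\rangle+\tfrac12m|\dot\va|^2-m\mathrm{g}\,a_3,
\qquad \dot\va=g(s\times\vOm).
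$$
Each smooth map $u:S^2\to\R^3$ gives a section $X_u$ of $D$, namely rolling with
angular velocity $u(\vga)$:
\begin{equation}\label{Eq:Xu}
X_u(g)=g\hat u,\qquad X_u(\va)=g(s\times u),\qquad X_u(\vga)=\vga\times u .
\end{equation}
We have $P_{X_u}=\langle\vM,u\rangle$, where
$\vM=\mathbb{A}\vOm:=\mathbb{I}\vOm+m\,s\times(\vOm\times s)$. The matrix
$\mathbb{A}$ is positive definite, and $(g,\va,\vM)$ parametrize $\M$. Put
$$
x=\gamma_3,\qquad \vnu=\ez\times\vga,\qquad
j_1=\langle\vM,\ez\rangle,\qquad j_2=\langle\vM,\vga\rangle,\qquad
p=\langle\vM,\vnu\rangle .
$$
By Lemma~\ref{L:Bracket} and \eqref{Eq:Xu}, for every semi-basic $B$,
\begin{equation}\label{Eq:x}
\{x,\langle\vM,u\rangle\}_B=X_u(x)=\langle u,\vnu\rangle .
\end{equation}

Let $O(2)$ denote the group of orthogonal matrices fixing $\ez$. The next lemma
takes care of smoothness at the upright positions $x=\pm1$.

\begin{lemma}\label{L:Meridian}
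\begin{enumerate}
\item[$(i)$] Let $u$ be a smooth $\R^3$-valued function on $S^2$, or on $\M$,
with $\langle u,\vnu\rangle=0$. Then $u=f_1\ez+f_2\vga$ for unique smooth
functions $f_1,f_2$.
\item[$(ii)$] If moreover $u:S^2\to\R^3$ is $SO(2)$-equivariant, then $f_1,f_2$
are smooth functions of $x\in[-1,1]$.
\item[$(iii)$] Both conclusions hold for every smooth $O(2)$-equivariant map
$u:S^2\to\R^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ On the dense set $|x|<1$, the vectors $\ez,\vga$ are a basis of
$\vnu^\perp$. Near $x=\pm1$, the functions $\gamma_1,\gamma_2$ are part of a
coordinate system, and $\gamma_1u_2=\gamma_2u_1$. So $u_1$ vanishes where
$\gamma_1$ does, and $u_1=f_2\gamma_1$ with $f_2$ smooth. Then
$u_2=f_2\gamma_2$, and we take $f_1=u_3-f_2x$.

$(ii)$ By uniqueness the $f_i$ depend only on $x$. On the curves
$(t,0,\pm\sqrt{1-t^2})$ they are smooth and even in $t$, hence smooth in
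$t^2=1-x^2$ by Whitney's theorem.

$(iii)$ The reflection in a plane containing $\ez$ and $\vga$ fixes $\vga$, hence
also $u(\vga)$, and it reverses $\vnu$. Thus $\langle u,\vnu\rangle=0$.
\end{proof}

A surface of revolution is $O(2)$-invariant, so $s$ is $O(2)$-equivariant. We
recover the familiar expression (cf.\ \cite[Sec.~6.7.1]{CDS})
\begin{equation}\label{Eq:s}
s=\varrho(x)\,\vga+\sigma(x)\,\ez,\qquad \varrho,\sigma\in C^\infty([-1,1]),
\end{equation}
which defines the function $\varrho$ in \eqref{Eq:B}.

\subsection{The symmetry group and the reflections}\label{Ss:Sym}

For a horizontal vector $b$ and $h,k\in O(2)$ with
$\det h=\det k=:\varepsilon$, consider the map
\begin{equation}\label{Eq:Action}
(g,\va)\mapsto(hgk^{-1},\,h\va+b).
\end{equation}
The maps with $\varepsilon=1$ form the action of
$G=E(2)\times S^1$.\footnote{The formula for the $S^1$-action in \cite{Bal} also
rotates $\va$. Since $G$ contains the horizontal translations, this changes
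neither the orbits nor the invariant functions.} Those with $\varepsilon=-1$
replace a configuration by a mirror image. Since
$ku\times kv=\varepsilon k(u\times v)$, the map \eqref{Eq:Action} has the effect
\begin{equation}\label{Eq:Rules}
(\vga,s)\mapsto(k\vga,ks),\qquad
(\vla,\vOm,\vM,\vnu)\mapsto
(\varepsilon k\vla,\,\varepsilon k\vOm,\,\varepsilon k\vM,\,\varepsilon k\vnu),
\end{equation}
and it preserves $Q$, $L$ and $D$. Call a function on $\M$ {\em even} if all the
maps \eqref{Eq:Action} preserve it, and {\em odd} if they multiply it by
$\varepsilon$. By \eqref{Eq:Rules}, $x$ and $p$ are even, while $j_1$ and $j_2$
are odd. Let
$$
\E=\{f_1(x)\,j_1+f_2(x)\,j_2\ :\ f_1,f_2\in C^\infty([-1,1])\}.
$$

\begin{lemma}\label{L:Odd}
Every smooth odd function on $\M$ that is linear on the fibers belongs to $\E$.
\end{lemma}

\begin{proof}
By $E(2)$-invariance the function has the form $\langle\vM,u(\vga)\rangle$. By
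\eqref{Eq:Rules}, being odd means that $u$ is $O(2)$-equivariant. Now apply
Lemma~\ref{L:Meridian}$(iii)$.
\end{proof}

Let $\M_0\subset\M$ be the dense open set $|x|<1$. There, $j_1,j_2,p$ are
linear coordinates on the fibers of $\tau$, and $G$ is transitive on each level
set of $x$ in $Q$. Hence $(x,j_1,j_2,p):\M_0\to(-1,1)\times\R^3$ is a surjective
submersion whose fibers are the $G$-orbits. In particular, on $\M_0$ every
smooth invariant function is a smooth function of $x,j_1,j_2,p$. The manifold
$\M_0/G$ is the regular part of $\M/G$ considered in \cite{Bal}.

\subsection{The dynamical gauge transformation and the Jacobi identity}

We leave the coefficient in \eqref{Eq:B} undetermined for the moment, and take
\begin{equation}\label{Eq:Bmu}
B=\mu(x)\,\langle\vOm,d\vla\rangle,\qquad \mu\in C^\infty([-1,1]).
\end{equation}
This form is semi-basic, with $B(X_u,X_v)=-\mu\langle\vOm,u\times v\rangle$. It
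is a dynamical gauge transformation because $\vla(X_\nh)=\vOm$. By
\eqref{Eq:Rules} it is preserved by all the maps \eqref{Eq:Action}, mirrors
included, and therefore so is $\{\cdot,\cdot\}_B$. In particular the reduced
bracket is defined and describes the reduced dynamics.

\begin{lemma}\label{L:Commutator}
$\{j_1,j_2\}_B=\big(\mu-m\varrho\langle\vga,s\rangle\big)\,\langle\vOm,\vnu\rangle$.
\end{lemma}

\begin{proof}
Let $Y_1=X_{\ez}$ and $Y_2=X_{\vga}$, so that $j_i=P_{Y_i}$, and let
$n=g\vnu=(g\ez)\times\ez$. Both vector fields annihilate $x$, hence $\varrho$
and $\sigma$. From \eqref{Eq:Xu}, \eqref{Eq:s} and $g\vga=\ez$ we read off
\begin{equation}\label{Eq:Table}
\begin{aligned}
Y_1(g)&=g\,\hat{\mathbf e}_3, &\qquad Y_1(\va)&=-\varrho\,n, &\qquad Y_1(n)&=0,\\
Y_2(g)&=\hat{\mathbf e}_3\,g, & Y_2(\va)&=\sigma\,n, & Y_2(n)&=\ez\times n .
\end{aligned}
\end{equation}
Thus $[Y_1,Y_2](g)=0$ and
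$[Y_1,Y_2](\va)=\varrho\,\ez\times n=\varrho\,g(\vga\times\vnu)$. We pair this
translation with the linear momentum $m\,g(s\times\vOm)$ and use
$\langle s,\vnu\rangle=0$:
$$
P_{[Y_1,Y_2]}=m\varrho\,\langle s\times\vOm,\vga\times\vnu\rangle
=m\varrho\,\langle\vga,s\rangle\langle\vOm,\vnu\rangle .
$$
Since $B(Y_1,Y_2)=-\mu\langle\vOm,\vnu\rangle$, Lemma~\ref{L:Bracket} gives the
result.
\end{proof}

\begin{theorem}\label{T:Poisson}
For $B=m\varrho\langle\vga,s\rangle\langle\vOm,d\vla\rangle$, the bracket
$\{\cdot,\cdot\}^B_\red$ on $\M/G$, which describes the reduced dynamics,
satisfies the Jacobi identity.
\end{theorem}

\begin{proof}
Let $\mathcal{F}$ be the algebra of smooth functions of $x,j_1,j_2$. By
\eqref{Eq:x} and Lemma~\ref{L:Commutator},
$$
\{\mathcal{F},\mathcal{F}\}_B=0 .
$$
The function $\{j_i,p\}_B$ is linear on the fibers by Lemma~\ref{L:Bracket}. It
is odd, because $j_i$ is odd and $p$ is even. So it lies in $\E$ by
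Lemma~\ref{L:Odd}. Also $\{x,p\}_B=1-x^2$ by \eqref{Eq:x}. Therefore
$$
\{\mathcal{F},p\}_B\subset\mathcal{F}.
$$
Let $F_1,F_2,F_3$ be distinct functions among $x,j_1,j_2,p$. If $F_1=p$, then
$\{F_2,F_3\}_B=0$. Otherwise both $F_1$ and $\{F_2,F_3\}_B$ lie in
$\mathcal{F}$. In either case $\{F_1,\{F_2,F_3\}_B\}_B=0$.

The Jacobiator of a skew-symmetric biderivation is skew-symmetric and is a
derivation in each argument. By the chain rule, it vanishes on $\M_0$ for any
three functions in $C^\infty(\M)^G$. By continuity it vanishes on $\M$.
\end{proof}

\begin{remark}\label{R:Unique}
No other coefficient in \eqref{Eq:Bmu} works. By \eqref{Eq:x} and
Lemma~\ref{L:Commutator}, the Jacobiator of $x,j_1,j_2$ is
$$
\{x,\{j_1,j_2\}_B\}_B=\big(\mu-m\varrho\langle\vga,s\rangle\big)
\langle\mathbb{A}^{-1}\vnu,\vnu\rangle ,
$$
and the last factor is positive for $|x|<1$. At $x=0$ we have
$m\varrho\langle\vga,s\rangle=m\varrho(0)^2>0$, since $|\varrho(0)|$ is the
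largest distance from the surface to the axis. So $\mu=0$ is excluded, and we
recover the result of \cite{Bal} that the reduction of the untransformed
bracket is not Poisson.
\end{remark}

\subsection{Conserved quantities}

From now on $B$ is the form \eqref{Eq:B}. By \eqref{Eq:Table}, $Y_1$ and $Y_2$
act on $g$ as the generators of the rotations about the axis of the body and
about the vertical, respectively. They therefore differ from these generators
by horizontal translations depending smoothly on the point. Hence
$Y_i=(\xi_i)_Q$ for smooth maps $\xi_i:Q\to\g$.

\begin{proposition}\label{P:Zj}
There are $q_1,q_2\in\E$ such that $Z_{j_i}=(\xi_i)_\M+q_i\,Z_x$ on $\M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:Bracket}, the vector fields $Z_x$ and $Z_{j_i}-(\xi_i)_\M$ are
tangent to the fibers of $\tau$. The first is
$-\langle\vnu,\partial_\vM\rangle$ by \eqref{Eq:x}. Write the second as
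$-\langle w,\partial_\vM\rangle$. It annihilates the commuting invariant
functions $j_1$ and $j_2$, so $w$ is orthogonal to $\ez$ and $\vga$. Then
$\langle w\times\ez,\vnu\rangle=0$, and Lemma~\ref{L:Meridian}$(i)$ gives
$w\times\ez=f\ez+q_i\vga$ with $f$ and $q_i$ smooth. Thus
$w=\ez\times(w\times\ez)=q_i\vnu$, which is the stated identity.

Applying the identity to $p$ gives $\{j_i,p\}_B=(1-x^2)\,q_i$. So $q_i$ is odd
and linear on the fibers, on $\M_0$ and hence everywhere. By Lemma~\ref{L:Odd},
$q_i\in\E$.
\end{proof}

\begin{theorem}\label{T:Casimirs}
The $G$-invariant horizontal gauge momenta form a real vector space of
dimension two. Each such momentum $J$ has a horizontal gauge symmetry $\chi$
with $\pi_B^\sharp(dJ)=-\chi_\M$, and so $J$ is a Casimir of
$\{\cdot,\cdot\}^B_\red$ on all of $\M/G$. If $J_1,J_2$ is a basis of this space,
then $(x,p,J_1,J_2)$ are global coordinates on $\M_0/G$, in which the reduced
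bivector is
$$
(1-x^2)\,\partial_x\wedge\partial_p .
$$
In particular, it has rank two there, and its symplectic leaves in $\M_0/G$ are
the level sets of $(J_1,J_2)$.
\end{theorem}

\begin{proof}
An invariant horizontal gauge momentum $P_{\chi_Q}$ has the form
$\langle\vM,u(\vga)\rangle$, where $u$ is $SO(2)$-equivariant and
$\langle u,\vnu\rangle=\chi_Q(x)=0$. By Lemma~\ref{L:Meridian}$(ii)$ it lies in
$\E$.

Now take any $J=f_1j_1+f_2j_2\in\E$. Then $J=P_{\chi_Q}$ for
$\chi=f_1\xi_1+f_2\xi_2$. Writing $q_i=\sum_l c_{il}(x)\,j_l$, we obtain from
Proposition~\ref{P:Zj} and the Leibniz rule
$$
Z_J=\chi_\M+R\,Z_x,\qquad R=\sum_l\Big(f_l'+\sum_i c_{il}f_i\Big)j_l .
$$
Since $\Ham$ is invariant,
$X_\nh(J)=-Z_J(\Ham)=R\,X_\nh(x)=R\,\langle\vOm,\vnu\rangle$, and
$\langle\vOm,\vnu\rangle\neq0$ on a dense set. So $J$ is conserved if and only
if $R=0$, that is,
\begin{equation}\label{Eq:ODE}
f_l'+c_{1l}f_1+c_{2l}f_2=0,\qquad l=1,2 .
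\end{equation}
In that case $Z_J=\chi_\M$, and $\{F,J\}_B=\chi_\M(F)=0$ for every invariant
$F$.

The linear system \eqref{Eq:ODE} has smooth coefficients on the closed interval
$[-1,1]$. Its solutions are therefore smooth on $[-1,1]$ and form a
two-dimensional space. A fundamental matrix is invertible at every $x$, so
$J_1,J_2$ can replace $j_1,j_2$ as coordinates on $\M_0/G$. The only nonzero
bracket between the new coordinates is $\{x,p\}_B=1-x^2$.
\end{proof}

\begin{remark}
Applying Proposition~\ref{P:Zj} to $\Ham$ shows that every motion satisfies
$\frac{d}{dt}j_i=\dot x\sum_l c_{il}(x)\,j_l$. This is Chaplygin's linear system
\cite{Chaplygin} in the variables $j_1,j_2$, and \eqref{Eq:ODE} is its adjoint.
We have not needed the coefficients $c_{il}$. To write down $J_1$ and $J_2$ for
a particular body one has to compute them, as is done in \cite{Bal,BM,CDS}.
\end{remark}

\section{Particular examples: the Routh sphere and the ellipsoid}

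For a sphere of radius $r$ whose center of mass lies at distance $l$ from its
center, $s=-r\vga+l\ez$. Then $\varrho=-r$ and $\langle\vga,s\rangle=lx-r$, so
$$
B=mr(r-lx)\,\langle\vOm,d\vla\rangle .
$$
For an ellipsoid centered at its center of mass, with squared semi-axes
$b,b,c$, put $N=(b(1-x^2)+cx^2)^{1/2}$. Then
$s=-(b\gamma_1,b\gamma_2,c\gamma_3)/N$, so that $\varrho=-b/N$,
$\langle\vga,s\rangle=-N$ and
$$
B=mb\,\langle\vOm,d\vla\rangle .
$$
Theorems~\ref{T:Poisson} and \ref{T:Casimirs} give the hamiltonizations of these
two systems found in \cite{Bal}. By Remark~\ref{R:Unique}, these are the only
forms of type \eqref{Eq:Bmu} that hamiltonize them.

\begin{thebibliography}{99}
\small

\bibitem{Jac} P. Balseiro; The Jacobiator of nonholonomic systems and the
geometry of reduced nonholonomic brackets. {\it Arch. Ration. Mech. Anal.}
{\bf 214} (2014), 453--501.

\bibitem{Bal} P. Balseiro; Hamiltonization of solids of revolution through
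reduction. {\it J. Nonlinear Sci.} {\bf 27} (2017); arXiv:1610.06103.

\bibitem{BGN} P. Balseiro, L. C. Garc\'ia-Naranjo; Gauge transformations,
twisted Poisson brackets and hamiltonization of nonholonomic systems.
{\it Arch. Ration. Mech. Anal.} {\bf 205} (2012), 267--310.

\bibitem{BS} P. Balseiro, N. Sansonetto; First integrals and symmetries of
nonholonomic systems. {\it Arch. Ration. Mech. Anal.} {\bf 244} (2022);
arXiv:2101.01216.

\bibitem{BY} P. Balseiro, L. P. Yapu; Conserved quantities and hamiltonization
of nonholonomic systems. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}
{\bf 38} (2021); arXiv:1904.00235.

\bibitem{BS93} L. Bates, J. \'Sniatycki; Nonholonomic reduction.
{\it Rep. Math. Phys.} {\bf 32} (1993), 99--115.

\bibitem{BM} A. V. Borisov, I. S. Mamaev; The rolling motion of a rigid body on
a plane and a sphere. Hierarchy of dynamics. {\it Regul. Chaotic Dyn.} {\bf 7}
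(2002).

\bibitem{Chaplygin} S. A. Chaplygin; On a motion of a heavy body of revolution
on a horizontal plane (1897). English translation in {\it Regul. Chaotic Dyn.}
{\bf 7} (2002).

\bibitem{CDS} R. Cushman, H. Duistermaat, J. \'Sniatycki; {\it Geometry of
Nonholonomically Constrained Systems}. World Scientific (2010).

\bibitem{FGS} F. Fass\`o, A. Giacobbe, N. Sansonetto; Gauge conservation laws
and the momentum equation in nonholonomic mechanics. {\it Rep. Math. Phys.}
{\bf 62} (2008), 345--367.

\bibitem{GN} L. C. Garc\'ia-Naranjo; Reduction of almost Poisson brackets and
hamiltonization of the Chaplygin sphere. {\it Discrete Contin. Dyn. Syst.
Ser.~S} {\bf 3} (2010), 37--60.

\bibitem{GNM} L. C. Garc\'ia-Naranjo, J. Montaldi; Gauge momenta as Casimir
functions of nonholonomic systems. {\it Arch. Ration. Mech. Anal.} {\bf 228}
(2018); arXiv:1610.05618.

\bibitem{Ramos} A. Ramos; Poisson structures for reduced non-holonomic systems.
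{\it J. Phys. A} {\bf 37} (2004), 4821; arXiv:math-ph/0401054.

\bibitem{SM} A. J. van der Schaft, B. M. Maschke; On the Hamiltonian formulation
of nonholonomic mechanical systems. {\it Rep. Math. Phys.} {\bf 34} (1994),
225--233.

\bibitem{SW} P. \v{S}evera, A. Weinstein; Poisson geometry with a 3-form
background. {\it Progr. Theoret. Phys. Suppl.} {\bf 144} (2001), 145--154.

\bibitem{Whitney} H. Whitney; Differentiable even functions.
{\it Duke Math. J.} {\bf 10} (1943), 159--160.

\end{thebibliography}
\end{document}
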